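\documentclass[11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{L}}
\newcommand{\G}{\mathbb{G}_\Omega}
\newcommand{\Dc}{D^\alpha_t}
\newcommand{\Dr}{\partial^\alpha_t}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textbf{Step #1.} \emph{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{\bf Time-Fractional Porous Medium Type Equations:\\ Pointwise Smoothing, H\"older Regularity\\ and Sharp Asymptotics}
\author{Claude}
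\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\Dc u=-\A\varphi(u)$, $0<\alpha<1$, on a bounded domain. Here $\A$ is a local or nonlocal diffusion operator and $\varphi$ is any continuous nondecreasing function. We show that the Caputo derivative has a regularizing effect of its own: for every m-accretive operator in a Banach space, solutions are locally Lipschitz in time for $t>0$. This gives the pointwise bound $|\varphi(u(t))|\le C_\alpha t^{-\alpha}\A^{-1}|u_0|$, with a constant that depends only on $\alpha$, and H\"older continuity up to the boundary.

For $\varphi(u)=u^m$ we characterize the nonnegative data that produce bounded solutions, and those that satisfy a Global Harnack Principle. If $m\ne1$, every nonnegative solution is pointwise comparable to a single implicit Euler step.

Finally, we prove that $t^\alpha u^m(t)$ converges to $\A^{-1}u_0/\Gamma(1-\alpha)$ uniformly in relative error, under a necessary and sufficient condition on $u_0\ge0$. We find the exact rate and the next term of the expansion for every $m>0$.
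\end{abstract}

\tableofcontents

\section{Introduction}

When a fluid crosses a material that can trap it for long periods, the flux at a given time depends on the whole history of the flow. A common way to model this, see \cite{Cap}, is to replace the time derivative by the Caputo derivative
\[
\Dc f(t)=\frac{\rm d}{{\rm d}t}\int_0^t k(t-\tau)\big(f(\tau)-f(0)\big)\dd\tau,\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\quad \alpha\in(0,1).
\]
With a density dependent diffusivity one arrives at $\Dc u=-\A u^m$, where $m>0$ and $\A$ is a diffusion operator of order $2s$.

Bonforte, Gualdani and Ibarrondo \cite{BGI} studied this equation on bounded domains of $\RR^N$. For data in $L^p$ with $p>\frac N{2s}$ and $p\ge1+m$, they proved
\begin{equation}\label{BGI}
\|u(t)\|_\infty\le C\,t^{-\alpha/m}\|u_0\|_p^{1/m}\qquad(m\neq1),
\end{equation}
and showed that all $L^q$ norms of nonnegative solutions decay like $t^{-\alpha/m}$. They left three questions open: T-contractivity, higher regularity together with Harnack estimates for general data, and the asymptotic profile. For $\A=-\Delta$ and nonnegative data in the same class, Kametaka \cite{Ka} has recently identified the profile: $t^{\alpha/m}u(t)\to S$ in $L^q$ for every $q<\infty$, where $-\Delta S^m=u_0/\Gamma(1-\alpha)$.

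In this paper we answer the three questions for general operators, and we bring the smoothing and decay estimates to their optimal form. Our main findings are the following.

\medskip\noindent\textbf{Regularization by memory.} Let $A$ be any m-accretive operator in any Banach space. We prove in Theorem \ref{abstract} that $\Dc u+Au\ni0$ has a strong solution for every $u_0\in\overline{D(A)}$, and that
\[
\|u(t+h)-u(t)\|\le\frac{4\alpha}{1-\alpha}\,\frac ht\,\sup_{0\le\tau,\tau'\le t+h}\|u(\tau)-u(\tau')\|.
\]
No homogeneity or variational structure is needed. For $\alpha=1$ there is no such estimate, as the translation semigroup shows.

\medskip\noindent\textbf{Smoothing effects and H\"older regularity.} The operator $\A\varphi$ is accretive in the $L^1$ space weighted by each potential of $\A$. Using all these weights at once turns the estimate above into pointwise bounds, valid for signed solutions and for every $\varphi$. They improve \eqref{BGI} in the class of data, in the constant, and in the exponent for small times. They also give H\"older continuity without any De Giorgi iteration.

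\medskip\noindent\textbf{Harnack estimates and long time behaviour.} A single quantity $t_*$, computed from $u_0\ge0$, governs both. The Global Harnack Principle and uniform convergence in relative error hold if and only if $t_*<\infty$. The relative error is then exactly of order
\[
t^{-\alpha/m}\ \text{ if }m>\alpha,\qquad t^{-1}\log t\ \text{ if }m=\alpha,\qquad t^{-1}\ \text{ if }m<\alpha,
\]
with one exception. At $m=\frac\alpha{1-\alpha}$ the leading correction changes sign, and the order is $t^{-1}$.

\medskip\noindent\textbf{Related results.} Generalized solutions of Volterra equations with accretive operators go back to Crandall and Nohel \cite{CN} and to Gripenberg \cite{Gr}, whose approximation by bounded kernels we follow. Their regularity was studied under additional assumptions on the space, the operator or the datum in \cite{Gr,JW}, and for conservation laws in \cite{GL}. We have not found Theorem \ref{abstract} in the literature. Its proof moves a difference quotient onto the tail of the kernel, a device familiar from nonlocal elliptic equations \cite{CS}.

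For time-fractional porous medium equations, well-posedness is due to Akagi \cite{Ak}, Li and Liu \cite{LL}, and Wittbold, Wolejko and Zacher \cite{WWZ}. Kametaka and Kawakami \cite{KK} built an $L^1$ theory for $\A=-\Delta$, including T-contractivity in $L^1(\RR^N)$ and in a weighted $L^1(\Omega)$. H\"older estimates by De Giorgi's method were obtained in \cite{Za,ACV} for linear equations, and in \cite{ACV2,DNA} for related nonlinear models that are nonlocal in space.

The decay rate $t^{-\alpha/m}$ first appeared in the work of Vergara and Zacher \cite{VZ}. The potential of the datum is known to be the limit profile for the linear equation in $\RR^N$ \cite{CQW} and for self-similar solutions \cite{GPV}. The theorem of \cite{Ka} states no rate, but its proof gives decay estimates for an entropy, and the three regimes $m>\alpha$, $m=\alpha$, $m<\alpha$ already appear there. Like \cite{BGI}, we work with the dual equation, in the spirit of the Green function method of Bonforte and V\'azquez \cite{BV}.

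\subsection{Main theorems}

Let $\Omega\subset\RR^N$ be a bounded domain, $s\in(0,1]$ and $N>2s$. We consider
\begin{equation}\tag{CPME}\label{CPME}
\Dc u=-\A\varphi(u)\quad\text{in }(0,\infty)\times\Omega,\qquad u(0)=u_0,
\end{equation}
where $\varphi:\RR\to\RR$ is continuous and nondecreasing, with $\varphi(0)=0$. The \emph{power case} is $\varphi(r)=r^m:=|r|^{m-1}r$ with $m>0$.

The operator $\A$ is positive and self-adjoint in $L^2(\Omega)$, and includes the Dirichlet condition. Throughout the paper we assume that $G:=\A^{-1}$ has a kernel with
\begin{equation}\tag{G1}\label{G1}
0<\G(x,y)\le c_1|x-y|^{2s-N},
\end{equation}
and that the resolvents $R_\ve=(I+\ve\A)^{-1}$, $\ve>0$, satisfy
\begin{equation}\tag{M}\label{M}
0\le f\le1\quad\Longrightarrow\quad0\le R_\ve f\le1 .
\end{equation}
See Section \ref{sec:ass} for a comparison with the assumptions of \cite{BGI}. Let $\Phi_1>0$ be the first eigenfunction of $\A$. We work in $X=L^1_{\Phi_1}(\Omega)=L^1(\Omega,\Phi_1\dd x)$ and write
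\[
V:=G|u_0|,\qquad \nu(r):=-k'(r)=\alpha k(r)/r .
\]
Solutions are extended by $u_0$ to $t\le0$, and we use the Caputo derivative in the form
\begin{equation}\label{Marchaud}
\Dc u(t)=\int_0^\infty\big(u(t)-u(t-r)\big)\nu(r)\dd r,
\end{equation}
see Lemma \ref{FTC}. Inequalities between functions of $x$ are meant a.e.\ in $\Omega$.

\begin{definition}[Strong solutions]
A strong solution of \eqref{CPME} is a function $u\in C([0,\infty);X)$, locally Lipschitz on $(0,\infty)$, such that $u(0)=u_0$ and $\varphi(u(t))=-G\Dc u(t)$ for every $t>0$.
\end{definition}

\begin{theorem}[Existence, uniqueness and T-contractivity]\label{T:exist}
For every $u_0\in X$ there is a unique strong solution. Any two strong solutions satisfy
\begin{equation}\label{Tcontr}
G\big(u(t)-v(t)\big)_+\le G(u_0-v_0)_+\qquad\forall t>0 .
\end{equation}
Consequently $\|(u(t)-v(t))_+\|\le\|(u_0-v_0)_+\|$ in each of the spaces $L^1$, $L^1_{\Phi_1}$ and $H^*$. Moreover $\|u(t)\|_p\le\|u_0\|_p$ for $1\le p\le\infty$. In the power case with $u_0\in L^{1+m}\cap H^*$, $u$ is the $H^*$-solution of \cite{BGI}.
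\end{theorem}

From now on $u$ denotes this solution. The next estimates are the basis of all the others.

\begin{theorem}[Pointwise smoothing effects]\label{T:point}
There is $C_\alpha$, depending only on $\alpha$, such that for all $u_0\in X$, $t,h>0$ and $c\ge0$,
\begin{align}
G|u(t+h)-u(t)|&\le\frac{8\alpha}{1-\alpha}\,\frac ht\,V,\label{P1}\\
|\varphi(u(t))|\le G|\Dc u(t)|&\le C_\alpha t^{-\alpha}V,\label{P2}\\
|\varphi(u(t+h))-\varphi(u(t))|&\le C_\alpha h^{1-\alpha}t^{-1}V,\label{P3}\\
\varphi(u(t))&\le\varphi(c)+C_\alpha t^{-\alpha}G(u_0-c)_+.\label{P4}
\end{align}
If $u_0\ge0$, then $t\mapsto Gu(t)$ is nonincreasing and
\begin{equation}\label{P5}
\varphi(u(t))\ge k(t)\big(V-Gu(t)\big).
\end{equation}
\end{theorem}

\begin{theorem}[Optimal $L^p-L^\infty$ smoothing]\label{T:Lp}
Consider the power case, with any $m>0$.
\begin{enumerate}[label=\roman*)]
\item Let $u_0\ge0$. If $Gu_0\in L^\infty$, then $u(t)\in L^\infty$ for every $t>0$. Otherwise $u(t)\notin L^\infty$ for every $t>0$.
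\item Let $\frac N{2s}<p<\infty$ and $\vartheta=(2sp-N(1-m))^{-1}$. For data of any sign and all $t>0$,
\begin{equation}\label{Lp}
\|u(t)\|_\infty\le C\,\frac{\|u_0\|_{L^{N/2s,1}}^{1/m}}{t^{\alpha/m}},\qquad
\|u(t)\|_\infty\le C\,\frac{\|u_0\|_p^{2sp\vartheta}}{t^{\alpha N\vartheta}},
\end{equation}
where $C$ depends only on $N,s,\alpha,m,p,c_1$.
\item Suppose that $\G(x,y)\ge c|x-y|^{2s-N}$ for $x,y$ in some ball. Then some $u_0\in L^{N/2s}$ gives a solution that is unbounded at all times. Moreover, for each small $t$ the second bound in \eqref{Lp} is attained, up to a fixed constant, by a datum with $\|u_0\|_p=1$.
\end{enumerate}
\end{theorem}

The first bound contains \eqref{BGI}, because $L^p$ embeds in the Lorentz space $L^{N/2s,1}$. The second is stronger for small times, and at $\alpha=1$ its exponents are those of the classical porous medium equation.

\begin{theorem}[H\"older regularity]\label{T:Holder}
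Assume that $G$ is bounded from $L^p(\Omega)$ to $C^\eta(\overline\Omega)$, for some $p\ge1$ and $\eta\in(0,1]$. If $u_0\in L^p$, then for all $t>0$, $h\ge0$ and $x,y\in\overline\Omega$,
\[
|\varphi(u(t+h,x))-\varphi(u(t,y))|\le C\,\frac{\|u_0\|_p}{t^\alpha}\Big(|x-y|^\eta+\frac ht\Big)^{1-\alpha}.
\]
The constant depends only on $\alpha$ and on the norm of $G$. In the power case, $u$ itself is therefore locally H\"older continuous on $(0,\infty)\times\overline\Omega$.
\end{theorem}

We turn to lower bounds. Let $J_\lambda f$ be the solution $v$ of the elliptic problem $v+\lambda\A\varphi(v)=f$, that is, one implicit Euler step of length $\lambda$ for the equation without memory.

\begin{theorem}[Comparison with the resolvent]\label{T:res}
Consider the power case with $m\ne1$. There are $a_1,\dots,a_4>0$, depending only on $\alpha$ and $m$, such that for all $0\le u_0\in X$,
\[
a_1\,J_{a_2t^\alpha}u_0\le u(t)\le a_3\,J_{a_4t^\alpha}u_0\qquad\forall t>0 .
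\]
\end{theorem}

Thus the singularities, the boundary behaviour and the positivity set of $u(t)$ are controlled on both sides by an elliptic equation. For $u_0\not\equiv0$ we now define, in the power case,
\[
K:=\Big\|\frac{G[V^{1/m}]}{V}\Big\|_\infty\in(0,\infty],\qquad t_*:=K^{m/\alpha},\qquad m_\alpha:=\frac\alpha{1-\alpha}.
\]
The condition $K<\infty$ is known from the theory of elliptic equations with a source \cite{BrC,KV}.

\begin{theorem}[Global Harnack Principle]\label{T:GHP}
Consider the power case, and let $0\le u_0\in X$, $u_0\not\equiv0$. The constants $c,C>0$ below depend only on $\alpha$ and $m$.
\begin{enumerate}[label=\roman*)]
\item If $t_*<\infty$, then
\[
\tfrac12k(t)\,Gu_0\le u^m(t)\le C_\alpha t^{-\alpha}\,Gu_0\qquad\forall t\ge Ct_* .
\]
If also $m<1$, then $u^m(t)\ge c\min\{1,t/t_*\}^{\frac\alpha{1-m}}\,t^{-\alpha}Gu_0$ for all $t>0$.
\item Conversely, if $u^m(t)\ge\theta t^{-\alpha}Gu_0$ for some $t,\theta>0$, then $t_*\le\theta^{-1/\alpha}t$.
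\item The bound $u^m(t)\le k(t)Gu_0$ holds for all such data and all $t>0$ if and only if $m\ge m_\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}[Boundary behaviour]\label{R:boundary}
Write $\delta_\gamma={\rm dist}(\cdot,\partial\Omega)^\gamma$. Assume, as in \cite[Theorems 1.5 and 1.6]{BGI}, that $\gamma<2s$ and
\begin{equation}\tag{G2}\label{G2}
c\,\delta_\gamma(x)\delta_\gamma(y)\le\G(x,y)\le C\,\delta_\gamma(x)\,|x-y|^{2s-N-\gamma}.
\end{equation}
Then $G1\le C\delta_\gamma$ and $V\ge c\,\delta_\gamma\int|u_0|\delta_\gamma\dd x$. Hence $t_*<\infty$ whenever $V$ is bounded, and in particular for every $u_0\in L^p$ with $p>\frac N{2s}$. If $p>\frac N{2s-\gamma}$, H\"older's inequality gives $V\asymp\delta_\gamma$. For $u_0\ge0$ we conclude that
\[
u^m(t,x)\asymp t^{-\alpha}\,{\rm dist}(x,\partial\Omega)^\gamma\qquad\forall t\ge Ct_* .
\]
In \cite{BGI} this is proved, with no waiting time, for $m>\frac{N-2s}{N+2s}$ and data above $c\,\delta_\gamma^{1/m}$. For general data, part ii) shows that the waiting time $t_*$ is optimal up to a constant.
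\end{remark}

Our last two results concern large times. The first shows that the limit of $t^\alpha\varphi(u(t))$ does not depend on $\varphi$. Define $S$ by $S^m=Gu_0/\Gamma(1-\alpha)$.

\begin{theorem}[Asymptotic profile]\label{T:profile}
Assume that $\varphi(r)\neq0$ for $r\ne0$, and let $u_0\in X$. Then
\[
t^\alpha\varphi(u(t))\longrightarrow\frac{Gu_0}{\Gamma(1-\alpha)}\qquad\text{as }t\to\infty
\]
in $X$, and in $L^q$ for every $q\in[1,\infty]$ such that $V\in L^q$. In the power case, $t^{\alpha/m}u(t)\to S$ in $L^q$ for every $q\in[1,\infty]$ such that $V^{1/m}\in L^q$.
\end{theorem}

To state the rates, let $E(t):=t^\alpha u^m(t)-S^m$ and $\|f\|_V:=\|f/V\|_\infty$. For $u_0\ge0$, the quantity $\Gamma(1-\alpha)\|E(t)\|_V$ is the relative error $\|t^\alpha u^m(t)/S^m-1\|_\infty$. Set
\[
\omega(t):=\begin{cases}t^{-\alpha/m},&m>\alpha,\\[2mm] t^{-1}\log(1+t),&m=\alpha,\\[2mm] t^{-1},&m<\alpha,\end{cases}
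\qquad
Q:=\begin{cases}-\frac{\Gamma(1-\alpha/m)}{\Gamma(1-\alpha-\alpha/m)}\,S,&m>\alpha,\\[2mm] \frac{\alpha}{\Gamma(1-\alpha)}\,S,&m=\alpha,\\[2mm] \frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty u(\tau)\dd\tau,&m<\alpha,\end{cases}
\]
with the convention $1/\Gamma(0)=0$.

\begin{theorem}[Sharp rates of convergence]\label{T:rates}
Consider the power case, with any $m>0$. Let $u_0\in X$, $u_0\not\equiv0$, be of any sign, with $t_*<\infty$.
\begin{enumerate}[label=\roman*)]
\item For all $t>0$ we have $\|E(t)\|_V\le C\,\omega(t/t_*)$, where $C$ depends only on $\alpha$ and $m$.
\item As $t\to\infty$, $\ \big\|E(t)/\omega(t)-GQ\big\|_V\to0$. If $u_0\ge0$, then $GQ>0$ for $m<m_\alpha$ and $GQ<0$ for $m>m_\alpha$.
\item If $m=m_\alpha$ and $u_0\ge0$, then $\|tE(t)-GQ_*\|_V\to0$, where
\[
Q_*:=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\big(u(\tau)-\tau^{\alpha-1}S\big)\dd\tau\qquad\text{and}\qquad GQ_*<0 .
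\]
\end{enumerate}
\end{theorem}

These rates are exact for every nonnegative datum with $t_*<\infty$, and not only in the worst case. If $u_0\ge0$ and $t_*=\infty$, the relative error does not tend to zero, by Theorem \ref{T:GHP} ii). By Remark \ref{R:boundary}, the theorem applies to all the data considered in \cite{Ka}.

\subsection{Assumptions and functional setting of the operator \texorpdfstring{$\A$}{L}}\label{sec:ass}

In \cite{BGI} the assumptions are \eqref{G1}, with $\G\ge0$, and the Kato inequality
\[
\int_\Omega\A[H(v)]\,\Phi_1\dd x\le\int_\Omega H'(v)\,\A v\,\Phi_1\dd x\qquad\text{for convex }H\in C^1(\RR)\text{ with }H(0)=0 .
\]
We ask for $\G>0$, which ensures $\Phi_1>0$. Their Kato inequality then implies \eqref{M}: take $v=R_\ve f$, first with $H(r)=(r-1)_+^2$ and then with $H(r)=r_-^2$.

By \eqref{G1} and Young's inequality, $G$ is compact in $L^2$, and $G^j$ maps $L^1$ into $L^\infty$ for some $j$. So the eigenfunctions of $\A$ are bounded. By symmetry and $\A\Phi_1=\lambda_1\Phi_1$, the operators $G$ and $R_\ve$ extend to positive bounded operators on $X$, and $\|f\|_X=\lambda_1\int\Phi_1G|f|\dd x$. The $R_\ve$ are contractions on $X$ and on $L^q$, $1\le q<\infty$, and converge strongly to the identity there. Moreover
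\begin{equation}\label{resid}
G(I-R_\ve)=(I-R_\ve)G=\ve R_\ve .
\end{equation}
In particular $G$ is injective on $X$. As in \cite{BGI}, $H$ is the form domain of $\A$ and $H^*$ is its dual, so that $\|f\|_{H^*}^2=\int fGf\dd x$.

\medskip\noindent\textbf{Notations.} We write $a\vee b=\max\{a,b\}$ and $\ell(t)=t^{\alpha-1}/\Gamma(\alpha)$, and $*$ denotes convolution on $(0,\infty)$. The Riemann--Liouville derivative $\Dr z$ is given by \eqref{Marchaud} with $z$ extended by \emph{zero} to $t\le0$. Thus $\Dr u=\Dc u+k(t)u_0$.

\subsection{Examples of \texorpdfstring{$\A$}{operators}}

On a smooth domain, \eqref{G1}, \eqref{M} and \eqref{G2} hold for the Dirichlet Laplacian ($s=\gamma=1$), and for the restricted ($\gamma=s$), spectral ($\gamma=1$) and censored ($\gamma=2s-1$, $s>\frac12$) fractional Laplacians, see \cite[Section 1]{BGI}. The hypothesis of Theorem \ref{T:Holder} holds for $p>\frac N{2s}$ and $\eta<\min\{s,2s-\frac Np\}$ for the Laplacian, by $W^{2,p}$ estimates, and for the restricted fractional Laplacian, by \cite{RS}.

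\section{Truncated problem}\label{sec:trunc}

In this section and in Section \ref{sec:abs}, $X$ is an arbitrary real Banach space and $A$ is a possibly multivalued m-accretive operator. This means that $J_\lambda=(I+\lambda A)^{-1}$ is a nonexpansive map defined on all of $X$, for every $\lambda>0$. The graph of $A$ is then closed.

We call a continuous sublinear functional $\rho:X\to[0,\infty)$ \emph{admissible} if
\[
\rho(J_\lambda f-J_\lambda g)\le\rho(f-g)\qquad\forall\lambda>0,\ \forall f,g\in X .
\]
The norm is one example. We write $\osc_\rho(u;T)=\sup_{0\le\tau,\tau'\le T}\rho(u(\tau)-u(\tau'))$.

\subsection{Existence and stability}

Let $D^\alpha_\ve$ be the operator \eqref{Marchaud} with the integral restricted to $r>\ve$. The problem $D^\alpha_\ve u_\ve+Au_\ve\ni0$, with $u_\ve=u_0$ for $t\le0$, can be written as
\begin{equation}\label{scheme}
u_\ve(t)=J_{1/k(\ve)}\Big(\frac1{k(\ve)}\int_\ve^\infty u_\ve(t-r)\nu(r)\dd r\Big),\qquad t>0 .
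\end{equation}
The argument of the resolvent is an average of the values of $u_\ve$ before time $t-\ve$. So \eqref{scheme} defines $u_\ve$ successively on the intervals $(j\ve,(j+1)\ve]$. We refer to induction on $j$ as \emph{induction on the steps}. The function $u_\ve$ is locally bounded, and it is continuous on $(0,\infty)$ because the average is a convolution with an integrable kernel.

\begin{lemma}[Stability]\label{stab}
Let $v$ be bounded and continuous on $(0,T]$ and equal to $v_0$ for $t\le0$. Suppose that $D^\alpha_\ve v+Av\ni F$ on $(0,T]$. Then for every admissible $\rho$,
\[
\sup_{(0,T]}\rho(u_\ve-v)\le\rho(u_0-v_0)+\sup_{0<t\le T}\frac{\rho(-F(t))}{k(t\vee\ve)} .
\]
\end{lemma}

\begin{proof}
Call $a$ and $b$ the two terms on the right, and let $Y=\rho(u_\ve-v)$. The function $v$ satisfies \eqref{scheme} with $F(t)$ added to the integral. If $Y\le a+b$ on $(0,t-\ve]$, then
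\[
k(\ve)Y(t)\le\int_\ve^\infty Y(t-r)\nu(r)\dd r+\rho(-F(t))\le\big(k(\ve)-k(t\vee\ve)\big)(a+b)+k(t\vee\ve)(a+b).
\]
Hence $Y(t)\le a+b$, and we conclude by induction on the steps.
\end{proof}

\subsection{A Lipschitz estimate in time}

Set $L=\frac{4\alpha}{1-\alpha}$ and $\kappa_0=\frac{1-\alpha}2$.

\begin{proposition}\label{Lip}
For every admissible seminorm $\rho$ and all $\ve,T,h>0$,
\[
\rho\big(u_\ve(T+h)-u_\ve(T)\big)\le L\,\frac hT\,\osc_\rho(u_\ve;T+h).
\]
\end{proposition}

\begin{proof}
Put $z(t)=u_\ve(t+h)-u_\ve(t)$ for $t\in\RR$, $Z=\rho(z)$ and $O=\osc_\rho(u_\ve;T+h)$. The function $tZ(t)$ is continuous on $(0,T]$ and tends to $0$ as $t\to0$. So it attains its maximum at some $t_0\in(0,T]$. Let $d=\ve\vee\kappa_0t_0$. By \eqref{scheme},
\begin{equation}\label{split}
k(\ve)Z(t_0)\le\int_\ve^dZ(t_0-r)\nu(r)\dd r+\rho\Big(\int_d^\infty z(t_0-r)\nu(r)\dd r\Big).
\end{equation}

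\step{1}{The recent past.} We claim that
\[
\int_\ve^dZ(t_0-r)\nu(r)\dd r\le\Big(k(\ve)-k(d)+\frac\alpha{1+\alpha}k(d)\Big)Z(t_0).
\]
This is clear if $d=\ve$. Otherwise $d=\kappa_0t_0$. By maximality $Z(t_0-r)\le Z(t_0)\big(1+\frac r{t_0-r}\big)$, and the claim follows from \eqref{A2}.

\step{2}{The remote past.} Let $\nu_d=\nu\chi_{(d,\infty)}$. A change of variables gives
\[
\int_d^\infty z(t_0-r)\nu(r)\dd r=\int_\RR u_\ve(t_0-r)\big(\nu_d(r+h)-\nu_d(r)\big)\dd r .
\]
The new kernel vanishes for $r<d-h$, is positive on $(d-h,d)$ and is negative on $(d,\infty)$. Both parts have mass $\int_d^{d+h}\nu\le h\nu(d)$. The integral is therefore this mass times the difference of two averages of $u_\ve$ over times before $T+h$. Hence
\begin{equation}\label{tail}
\rho\Big(\int_d^\infty z(t_0-r)\nu(r)\dd r\Big)\le h\,\nu(d)\,O .
\end{equation}

Now $\nu(d)=\alpha k(d)/d\le\alpha k(d)/(\kappa_0t_0)$. Inserting both steps in \eqref{split}, we obtain
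\[
TZ(T)\le t_0Z(t_0)\le\frac{\alpha(1+\alpha)}{\kappa_0}\,hO\le LhO .\qedhere
\]
\end{proof}

\section{Continuous problem}

We first pass to the limit in the abstract setting. Then we study the resolvent of $\A\varphi$ and prove Theorem \ref{T:exist}.

\subsection{Existence and uniqueness}\label{sec:abs}

The following lemma is the counterpart of \eqref{split} for $\ve=0$.

\begin{lemma}\label{maxp}
Let $\rho$ be admissible, and let $z:(0,t]\to X$ be integrable and Lipschitz near $t$. Suppose that $z(t)=x-x'$, with $\xi\in Ax$ and $\xi'\in Ax'$, and put $F=\Dr z(t)+\xi-\xi'$. Then for $0<d<t$,
\[
k(d)\rho(z(t))\le\int_0^d\big[\rho(z(t-r))-\rho(z(t))\big]\nu(r)\dd r+\rho\Big(\int_0^{t-d}z(\tau)\nu(t-\tau)\dd\tau\Big)+\rho(F).
\]
In particular, if $\rho(F)=0$ and $\rho(z)\le\rho(z(t))$ on $(0,t)$, then $\rho(z(t))=0$.
\end{lemma}

\begin{proof}
We have $x=J_\lambda(x+\lambda\xi)$, and likewise for $x'$. Taking $\lambda=1/k(\ve)$ and using \eqref{A4},
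\[
k(\ve)\rho(z(t))\le\rho\big(k(\ve)z(t)+\xi-\xi'\big)\le\rho\Big(F+\int_\ve^tz(t-r)\nu(r)\dd r\Big)+O(\ve^{1-\alpha}).
\]
Split the integral at $r=d$, subtract $(k(\ve)-k(d))\rho(z(t))$ from both sides, and let $\ve\to0$. Under the last assumptions the inequality gives $k(d)\rho(z(t))\le(k(d)-k(t))\rho(z(t))$.
\end{proof}

\begin{theorem}[Regularization by memory]\label{abstract}
Let $A$ be m-accretive and $u_0\in\overline{D(A)}$. There is a unique $u\in C([0,\infty);X)$, locally Lipschitz on $(0,\infty)$, such that $u(0)=u_0$ and $-\Dc u(t)\in Au(t)$ for every $t>0$. It is the limit of $u_\ve$, uniformly on bounded intervals. For every admissible seminorm $\rho$ and all $t,h>0$, with $O=\osc_\rho(u;t+h)$,
\begin{align}
\rho(u(t+h)-u(t))&\le L\,h\,t^{-1}O,\label{a1}\\
\rho(\Dc u(t))&\le C_\alpha t^{-\alpha}O,\label{a2}\\
\rho(\Dc u(t+h)-\Dc u(t))&\le C_\alpha h^{1-\alpha}t^{-1}O.\label{a3}
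\end{align}
\end{theorem}

\begin{proof}
Constants depend only on $\alpha$. Proposition \ref{Lip}, used for $r\le t/2$, gives
\begin{equation}\label{incr}
\rho(u_\ve(t)-u_\ve(t-r))\le C\min\{1,r/t\}\osc_\rho(u_\ve;t)\qquad\forall t,r>0 .
\end{equation}

\step{1}{Convergence.} Suppose first that there is $\xi\in Au_0$. Lemma \ref{stab} with $v\equiv u_0$ gives
\begin{equation}\label{mod0}
\|u_\ve(t)-u_0\|\le\|\xi\|/k(t\vee\ve).
\end{equation}
Let $\ve'<\ve$ and $v=u_{\ve'}$. Then $D^\alpha_\ve v+Av\ni F$, where $F(t)=-\int_{\ve'}^\ve(v(t)-v(t-r))\nu(r)\dd r$. If $t\le\ve'$, then \eqref{mod0} gives $\|F(t)\|\le\|\xi\|$. If $t>\ve'$, then \eqref{incr}, \eqref{mod0} and \eqref{A1} give
\[
\|F(t)\|\le C\|\xi\|\,t^\alpha\int_0^\ve\min\{1,r/t\}\nu(r)\dd r\le C\|\xi\|\min\{1,\ve/t\}^{1-\alpha}.
\]
By Lemma \ref{stab},
\[
\sup_{(0,T]}\|u_\ve-u_{\ve'}\|\le C\|\xi\|\,\ve^{1-\alpha}\sup_{0<t\le T}(t\vee\ve)^{2\alpha-1}\longrightarrow0\qquad\text{as }\ve\to0 .
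\]
So $u_\ve$ converges uniformly on $[0,T]$. The limit $u$ is continuous, also at $t=0$ by \eqref{mod0}. Both facts extend to $u_0\in\overline{D(A)}$, since $u_0\mapsto u_\ve(t)$ is nonexpansive by Lemma \ref{stab}.

\step{2}{The equation and the estimates.} Proposition \ref{Lip} and \eqref{incr} pass to the limit. This gives \eqref{a1} and, by \eqref{A1}, also \eqref{a2}. By \eqref{incr} and dominated convergence, $D^\alpha_\ve u_\ve(t)\to\Dc u(t)$. As $A$ is closed, $-\Dc u(t)\in Au(t)$.

If $h>t$, \eqref{a3} follows from \eqref{a2}. If $h\le t$, let $z=u(\cdot+h)-u$ on $\RR$ and write
\[
\Dc u(t+h)-\Dc u(t)=\int_0^{t/2}(z(t)-z(t-r))\nu(r)\dd r+k(t/2)z(t)-\int_{t/2}^\infty z(t-r)\nu(r)\dd r .
\]
For $r\le t/2$, \eqref{a1} gives $\rho(z(t)-z(t-r))\le4L\min\{r,h\}O/t$. So the first term contributes at most $Ch^{1-\alpha}O/t$. The other two contribute at most $Cht^{-1-\alpha}O$, by \eqref{a1} and the argument for \eqref{tail}.

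\step{3}{Uniqueness.} Let $z$ be the difference of two solutions with the same datum. If $z\not\equiv0$ on $[0,T]$, then $\|z\|$ has a positive maximum at some $t\in(0,T]$. This contradicts Lemma \ref{maxp} with $F=0$.
\end{proof}

\subsection{The elliptic problem}

We return to $X=L^1_{\Phi_1}(\Omega)$. The first lemma is Kato's inequality, written for potentials.

\begin{lemma}\label{Kato}
\begin{enumerate}[label=\roman*)]
\item Let $f\in X$ and $c\ge0$, and let $\sigma$ be measurable with $\chi_{\{Gf>c\}}\le\sigma\le\chi_{\{Gf\ge c\}}$. Then $(Gf-c)_+\le G(\sigma f)$.
\item If $0\le f_1,f_2\in X$ and $Gf_1\le Gf_2$, then $\|f_1\|\le\|f_2\|$ in $L^1$, $X$ and $H^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $w=Gf$. We have $(w-c)_+=\sigma(w-c)$, and $R_\ve(w-c)_+\ge\sigma(R_\ve w-c)$ by \eqref{M}. Hence, by \eqref{resid},
\[
(I-R_\ve)(w-c)_+\le\sigma(w-R_\ve w)=\ve\sigma R_\ve f .
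\]
Apply $G/\ve$ to obtain $R_\ve(w-c)_+\le G(\sigma R_\ve f)$, and let $\ve\to0$.

ii) For $X$, integrate against $\Phi_1$. For $H^*$, note that $\int f_1Gf_1\le\int f_1Gf_2=\int f_2Gf_1\le\int f_2Gf_2$. For $L^1$, integrate against $(1-R_\ve1)/\ve\ge0$. This gives $\int f_1R_\ve1\le\int f_2R_\ve1\le\|f_2\|_1$, and we conclude by Fatou's lemma.
\end{proof}

Define $A$ by declaring that $Av=\xi$ when $v,\xi\in X$ and $\varphi(v)=G\xi$. Then $v=J_\lambda f$ means
\begin{equation}\label{ell}
\lambda\varphi(v)=G(f-v).
\end{equation}
For $c\ge0$, let $J^c_\lambda$ be the resolvent for the nonlinearity $\varphi_c(r)=\varphi(r+c)-\varphi(c)$. Bounds from below will follow from bounds from above, by changing $v$ to $-v$ and $\varphi$ to $-\varphi(-\,\cdot)$.

\begin{lemma}\label{resolvent}
The operator $A$ is m-accretive in $X$ and has dense domain. Moreover:
\begin{enumerate}[label=\roman*)]
\item If $v=J_\lambda f$ and $\tilde v=J^c_\lambda\tilde f$, then
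\begin{equation}\label{R1}
\lambda\big(\varphi(v)-\varphi(\tilde v+c)\big)_++G(v-\tilde v-c)_+\le G(f-\tilde f-c)_+ .
\end{equation}
\item Let $f,y\in X$ and $W=G(f-y)$. If $W\le\lambda\varphi(y)$, then $W\le\lambda\varphi(J_\lambda f)$. If $W\ge\lambda\varphi(y)$, then $W\ge\lambda\varphi(J_\lambda f)$.
\item If $Gf_1\le Gf_2$, then $GJ_\lambda f_1\le GJ_\lambda f_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Proof of \eqref{R1} for any two solutions.} Subtracting the equations, we get
\[
\lambda\big(\varphi(v)-\varphi(\tilde v+c)\big)=G(f-v-\tilde f+\tilde v)-\lambda\varphi(c).
\]
As $\varphi$ is nondecreasing, Lemma \ref{Kato} i) applies at the level $\lambda\varphi(c)$ with $\sigma=\chi_{\{v>\tilde v+c\}}$. Since $\sigma(f-v-\tilde f+\tilde v)\le(f-\tilde f-c)_+-(v-\tilde v-c)_+$, we obtain \eqref{R1}. The case $c=0$ shows that solutions of \eqref{ell} are unique and that $J_\lambda$ is nonexpansive in $X$.

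\step{2}{Existence.} Let $|f|\le M$, and modify $\varphi$ outside $[-M,M]$ so that it is continuous and has slope $1$ there. The map $v\mapsto\lambda\varphi(v)+Gv$ is then continuous, monotone and coercive on $L^2$. It is onto by the Browder--Minty theorem, so \eqref{ell} has a solution. By \eqref{R1} with $c=M$ and $\tilde f=\tilde v=0$, we have $|v|\le M$. So $v$ solves the original equation.

For general $f\in X$, take bounded $f_n\to f$. By \eqref{R1}, both $J_\lambda f_n$ and $\varphi(J_\lambda f_n)$ are Cauchy in $X$, and the limit solves \eqref{ell}.

\step{3}{Density.} Let $f$ be bounded. Then $J_\lambda f$ is uniformly bounded, and $G(f-J_\lambda f)\to0$ as $\lambda\to0$ by \eqref{ell}. Thus $J_\lambda f\rightharpoonup f$ in $L^2$. By \eqref{R1} and Lemma \ref{Kato} ii), $\int(|J_\lambda f|-c)_+\le\int(|f|-c)_+$ for all $c\ge0$. Integrating in $c$ gives $\|J_\lambda f\|_2\le\|f\|_2$, so the convergence is strong.

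\step{4}{Proof of ii) and iii).} Let $v=J_\lambda f$ and $W\le\lambda\varphi(y)$. Then
\[
G(v-y)=W-\lambda\varphi(v)\le\lambda(\varphi(y)-\varphi(v)).
\]
So $v<y$ on the set where $G(v-y)>0$. Lemma \ref{Kato} i), with $\sigma$ the indicator of this set, gives $G(v-y)\le0$, that is, $W\le\lambda\varphi(v)$. The other case is symmetric. For iii), apply this with $f=f_1$ and $y=J_\lambda f_2$.
\end{proof}

\subsection{T-contractivity}

We call $g$ a \emph{weight} if $0\le g\le C\Phi_1$ for some $C$, and we put
\[
\rho_g(f)=\int_\Omega g\,G|f|\dd x,\qquad\rho_g^+(f)=\int_\Omega g\,Gf_+\dd x .
\]
By \eqref{R1}, these functionals are admissible. Since $\Phi_1>0$, an inequality that holds after integration against every weight holds a.e.

\begin{proof}[Proof of Theorem \ref{T:exist}]
\step{1}{Existence and contractivity.} Existence and uniqueness follow from Theorem \ref{abstract} and Lemma \ref{resolvent}. Lemma \ref{stab}, with $F=0$ and $\rho=\rho_g^+$, gives \eqref{Tcontr} in the limit $\ve\to0$. Lemma \ref{Kato} ii) then gives the three norm inequalities. In particular ordered data give ordered solutions, and
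\begin{equation}\label{GuV}
G|u(t)|\le V,\qquad\osc_{\rho_g}(u;T)\le2\rho_g(u_0).
\end{equation}

\step{2}{$L^p$ bounds.} Let $u^c\ge0$ be the solution with nonlinearity $\varphi_c$ and datum $(u_0-c)_+$. By \eqref{R1}, $f\le c+\tilde f$ implies $J_\lambda f\le c+J^c_\lambda\tilde f$. Induction on the steps in \eqref{scheme} therefore gives
\begin{equation}\label{uc}
u(t)\le c+u^c(t).
\end{equation}
Hence $\int(u(t)-c)_+\le\|u^c(t)\|_1\le\int(u_0-c)_+$, and the same holds for $-u$. This covers $p=1$ and $p=\infty$. For the other $p$, integrate against $c^{p-2}\dd c$.

\step{3}{$H^*$-solutions.} An $H^*$-solution is a function $u\in L^2(0,T;H^*)$ with $u^m\in L^2(0,T;H)$, such that $k*(u-u_0)$ belongs to $W^{1,2}(0,T;H^*)$, vanishes at $t=0$, and has derivative $-\A u^m$. For $u_0\in L^{1+m}\cap H^*$ there is exactly one, and $u_0\mapsto u(t)$ is nonexpansive in $H^*$ for a.e.\ $t$, see \cite{Ak,LL} and \cite[Theorem 3.2]{BGI}.

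Let $u_0$ be bounded, let $u$ be the strong solution, and put $f=-\Dc u(t)$. By \eqref{a2}, \eqref{GuV} and Lemma \ref{Kato} ii), $\|f\|_1\le Ct^{-\alpha}\|u_0\|_1$. Since $u^m(t)=Gf$,
\[
\ve^{-1}\int_\Omega u^m(I-R_\ve)u^m\dd x=\int_\Omega u^mR_\ve f\dd x\le Ct^{-\alpha}\|u_0\|_\infty^m\|u_0\|_1 .
\]
As $\ve\to0$, the spectral theorem shows that $\|u^m(t)\|_H^2$ satisfies the same bound. So $u^m\in L^2(0,T;H)$. By Lemma \ref{FTC}, $u$ is the $H^*$-solution.

For $u_0\in L^{1+m}\cap H^*$, consider the data $R_{1/n}^ju_0$. They are bounded, because $0\le R_\ve\le G/\ve$ on nonnegative functions, and they converge to $u_0$ in $L^1$ and in $H^*$. The corresponding solutions converge to the strong solution in $L^1$ and to the $H^*$-solution in $H^*$. The two limits have the same coefficients in the eigenfunction basis, so they coincide.
\end{proof}

\section{Smoothing effects}

This section contains the proofs of Theorems \ref{T:point}, \ref{T:Lp} and \ref{T:Holder}. We obtain the pointwise bounds first, and deduce the other two results from the mapping properties of $G$.

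\begin{proof}[Proof of Theorem \ref{T:point}]
Apply \eqref{a1}--\eqref{a3} with $\rho=\rho_g$ and use \eqref{GuV}. Since $g$ is an arbitrary weight and $\varphi(u)=-G\Dc u$, we obtain \eqref{P1}--\eqref{P3}. By \eqref{uc}, $\varphi(u)\le\varphi(c)+\varphi_c(u^c)$. So \eqref{P4} follows from \eqref{P2} applied to $u^c$.

Let $u_0\ge0$ and $h>0$. We claim that $Gu_\ve(t+h)\le Gu_\ve(t)$ for all $t\in\RR$. For $t\le0$ this says that $Gu_\ve(t+h)\le Gu_0$, which follows from Lemma \ref{stab} with $v=0$. For $t>0$ it follows from Lemma \ref{resolvent} iii) by induction on the steps. Hence
\[
w(t):=G(u_0-u(t))
\]
is nondecreasing and vanishes for $t\le0$. Therefore
\[
\varphi(u(t))=\int_0^\infty\big(w(t)-w(t-r)\big)\nu(r)\dd r\ge\int_t^\infty w(t)\nu(r)\dd r=k(t)w(t),
\]
which is \eqref{P5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lp}]
i) One implication is \eqref{P2}. Conversely, if $u(t)$ is bounded for some $t>0$, then \eqref{P5} gives $Gu_0\le u^m(t)/k(t)+Gu(t)\in L^\infty$.

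ii) By \eqref{G1}, $G\chi_U\le C|U|^{2s/N}$ for every measurable set $U$. The layer cake formula gives
\begin{equation}\label{layer}
G(|f|-c)_+\le C\int_c^\infty|\{|f|>b\}|^{2s/N}\dd b .
\end{equation}
For $c=0$ the integral is a multiple of the norm of $L^{N/2s,1}$, and \eqref{P2} gives the first bound. For $c>0$, Chebyshev's inequality and \eqref{P4}, applied to $\pm u$, give
\[
|u(t)|^m\le c^m+Ct^{-\alpha}\|u_0\|_p^{2sp/N}c^{1-2sp/N}.
\]
The choice $c=t^{-\alpha N\vartheta}\|u_0\|_p^{2sp\vartheta}$ balances the two terms and gives the second bound.

iii) Assume that the ball is centred at $0$. Let $u_0=|x|^{-2s}/|\log|x||$ near $0$, and $u_0=0$ elsewhere. Then $u_0\in L^{N/2s}$ and $Gu_0(x)\to\infty$ as $x\to0$, so i) applies.

Next take $u_0=a\chi_{B_r}$ with $r$ small, and $t^\alpha=a^{1-m}r^{2s}$. Then $Gu_0\ge c_0ar^{2s}$ on $B_r$. Suppose that $\|u(t)\|_\infty\le\theta a$. By \eqref{layer} and $\|u(t)\|_1\le a|B_r|$, we have $Gu(t)\le C\theta^{1-2s/N}ar^{2s}$. Fix $\theta$ so small that this is at most $\frac12c_0ar^{2s}$. Then \eqref{P5} gives $u^m(t)\ge ca^m$ on $B_r$. In either case $\|u(t)\|_\infty\ge c'a$. Choosing $a=|B_r|^{-1/p}$, we have $\|u_0\|_p=1$ and $a\asymp t^{-\alpha N\vartheta}$, and $t$ takes all small values as $r\to0$.
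\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Holder}]
Let $U=Gu$. By Theorem \ref{T:exist} and \eqref{P1},
\[
\|U(t)\|_{C^\eta}\le C\|u_0\|_p,\qquad\|U(t)-U(t-r)\|_\infty\le C\min\{1,r/t\}\|u_0\|_p .
\]
So the integral $\varphi(u(t))=-\int_0^\infty(U(t)-U(t-r))\nu(r)\dd r$ converges in $C(\overline\Omega)$. Using the better of the two bounds for each $r$, and then \eqref{A1},
\[
|\varphi(u(t,x))-\varphi(u(t,y))|\le C\|u_0\|_p\int_0^\infty\min\Big\{\frac rt,|x-y|^\eta\Big\}\nu(r)\dd r\le C\,\frac{\|u_0\|_p}{t^\alpha}|x-y|^{\eta(1-\alpha)} .
\]
The estimate in time is \eqref{P3}.
\end{proof}

\section{Harnack estimates}

In this section $\varphi(r)=r^m$ and $u_0\ge0$. We keep the notation $w=G(u_0-u)$. By Lemma \ref{FTC},
\begin{equation}\label{wl}
w=\ell*u^m .
\end{equation}
We also need the time monotonicity of \cite[Theorem 1.3]{BGI}, which adapts the argument of B\'enilan and Crandall \cite{BC}. If $m\ne1$, then $\mu^{\alpha/(m-1)}u(\mu t)$ is the strong solution with datum $\mu^{\alpha/(m-1)}u_0$. Comparing it with $u$ shows that
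\begin{equation}\label{BC}
t\mapsto t^{\frac\alpha{m-1}}u(t)\quad\text{is nondecreasing if }m>1\text{ and nonincreasing if }m<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:res}]
In each step we find a subsolution or a supersolution of the elliptic problem and apply Lemma \ref{resolvent} ii).

\step{1}{Upper bound.} Let $\lambda=1/k(2t)$. By \eqref{P5}, $w(2t)\le\lambda u^m(2t)$. Taking $y=u(2t)$, we get $w(2t)\le\lambda(J_\lambda u_0)^m$.

We now argue as in \cite[Proposition 4.4]{BGI}. By \eqref{BC}, $u^m(\tau)\ge2^{-\alpha m/|m-1|}u^m(t)$ on one of the intervals $[t/2,t]$ and $[t,2t]$. So \eqref{wl} gives $w(2t)\ge ct^\alpha u^m(t)$. Hence $u(t)\le CJ_\lambda u_0$.

\step{2}{Lower bound for $m<1$.} Let $a=\frac\alpha{1-m}$. By \eqref{BC}, $u(\tau)\ge(\tau/t)^au(t)$ for $\tau<t$. With \eqref{A3}, this gives
\[
y:=\frac{\Dr u(t)}{k(t)}\le b\,u(t),\qquad b:=\frac{\Gamma(1-\alpha)\Gamma(1+a)}{\Gamma(1+a-\alpha)} .
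\]
The equation reads $G(u_0-y)=u^m(t)/k(t)$, and this is at least $\lambda y^m$ with $\lambda=b^{-m}/k(t)$. Hence $u^m(t)/k(t)\ge\lambda(J_\lambda u_0)^m$, that is, $u(t)\ge b^{-1}J_\lambda u_0$.

\step{3}{Lower bound for $m>1$.} Let $a=1+\frac\alpha{m-1}$, so that $(a-1)m=a+\alpha-1$. Consider the time average $y=a\int_0^1r^{a-1}u(t-tr)\dd r$. By \eqref{wl} and the Beta integral,
\[
W:=G(u_0-y)=a\int_0^1r^{a-1}w(t-tr)\dd r=\frac{\Gamma(a+1)}{\Gamma(a+\alpha)}\,t^\alpha\int_0^1r^{a+\alpha-1}u^m(t-tr)\dd r .
\]
Jensen's inequality gives $W\ge\lambda y^m$ with $\lambda=\frac{\Gamma(a+1)}{a^m\Gamma(a+\alpha)}t^\alpha$. So $W\ge\lambda(J_\lambda u_0)^m$. Since $w$ is nondecreasing, $W\le w(t)$. By \eqref{P5}, $u^m(t)\ge k(t)\lambda(J_\lambda u_0)^m$, and $k(t)\lambda$ depends only on $\alpha$ and $m$.
\end{proof}

For data of any sign, \eqref{GuV}, \eqref{P2} and the definition of $t_*$ give
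\begin{equation}\label{Gdecay}
G|u(t)|\le\min\big\{1,C(t_*/t)^{\alpha/m}\big\}\,V,\qquad C=C_\alpha^{1/m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:GHP}]
i) By \eqref{Gdecay}, $Gu(t)\le V/2$ for $t\ge t_1:=Ct_*$. So the two-sided bound follows from \eqref{P5} and \eqref{P2}. If $m<1$ and $t<t_1$, use that $u^m(t)\ge(t/t_1)^{\alpha m/(1-m)}u^m(t_1)$, by \eqref{BC}.

ii) We have $V\ge Gu(t)\ge(\theta t^{-\alpha})^{1/m}G[V^{1/m}]$. Hence $K^m\le t^\alpha/\theta$.

iii) Let $m\ge m_\alpha$, so that $\beta:=\alpha/m\le1-\alpha$. By truncation and contractivity, we may assume that $u_0$ is bounded. The function $v=t^{-\beta}S$ satisfies $Av=k(t)u_0$, and $\Dr v\ge0$ by \eqref{A3}. So $z=u-v$ satisfies
\[
\Dr z+Au-Av=-\Dr v\le0 .
\]
The functional $\rho(f)=\|f_+\|_X$ is admissible. Since $S>0$, we have $\rho(z(t))\to0$ as $t\to0$. By Lemma \ref{maxp}, $\rho(z)$ cannot have a positive maximum on any interval $(0,T]$. Hence $u\le v$, which is the claimed bound.

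If $m<m_\alpha$, take $u_0=1$, for which $K\le\|G1\|_\infty^{1/m}<\infty$. Then Theorem \ref{T:rates} ii), whose proof does not use the present statement, shows that the bound fails for large $t$.
\end{proof}

\section{Sharp asymptotic behaviour}

We begin by explaining where the profile and the rates come from. The equation can be written as
\begin{equation}\label{err}
t^\alpha\varphi(u(t))-\frac{Gu_0}{\Gamma(1-\alpha)}=-t^\alpha G\,\Dr u(t).
\end{equation}
If $u$ varies only on the time scale $t$, the right-hand side has the size of the mean of $G|u|$ over $(0,t)$. In the power case $u$ decays like $t^{-\alpha/m}$, and the mean has the size of $\omega(t)$. The proofs below make this precise.

\begin{proof}[Proof of Theorem \ref{T:profile}]
If $V$ is bounded, then $\|\varphi(u(t))\|_\infty\to0$ by \eqref{P2}. So $u(t)\to0$ and $G|u(t)|\to0$ uniformly. By density and contractivity, $u(t)\to0$ in $X$ for every $u_0\in X$. Then $G|u(t)|\to0$ in $X$. By \eqref{GuV} and dominated convergence, the same holds in $L^q$ if $V\in L^q$ and $q<\infty$.

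Let $0<\theta\le\frac12$. By \eqref{A4} with $d=\theta t$, and by \eqref{P1},
\[
t^\alpha G|\Dr u(t)|\le C\theta^{1-\alpha}V+C_\theta\Big(G|u(t)|+\frac1t\int_0^tG|u(\tau)|\dd\tau\Big).
\]
Take norms in \eqref{err}, let $t\to\infty$, and then let $\theta\to0$. This proves the first claim.

In the power case it follows that $t^{\alpha/m}u(t)\to S$ in measure, and uniformly if $V$ is bounded. Since $t^{\alpha/m}|u(t)|\le CV^{1/m}$, the second claim follows.
\end{proof}

In the rest of the section $\varphi(r)=r^m$ and $\beta=\alpha/m$. To obtain rates we need a version of \eqref{a1} in which the size of the datum is replaced by the mean size of the solution. We get it by replacing the time translation with the dilation that leaves $t^{-\beta}S$ invariant.

\begin{proposition}\label{refined}
Let $\rho$ be an admissible seminorm. Let $e(t)=u(t)-t^{-\beta}\Sigma$, where $\Sigma\in X$ and $\Sigma=0$ unless $m=m_\alpha$. Suppose that $\rho(e(t))\le B(t)$ for all $t>0$, with $B$ nonincreasing and integrable near $0$. Put $\Lambda(t)=\frac1t\int_0^tB$. Then for $t/2\le\tau\le t$,
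\[
\rho(e(t)-e(\tau))\le C\,\frac{t-\tau}t\,\Lambda(t),\qquad\rho(\Dr u(t))\le Ct^{-\alpha}\Lambda(t),
\]
where $C$ depends only on $\alpha$ and $m$.
\end{proposition}

\begin{proof}
Adding to $B$ a constant that is sent to zero at the end, we may assume $\inf B>0$. The function $\Lambda$ is continuous and nonincreasing, $B\le\Lambda$, and $t\Lambda(t)$ is nondecreasing. If $m=m_\alpha$, then $\beta=1-\alpha$ and $\Dr t^{-\beta}=0$ by \eqref{A3}. So $\Dr e=\Dr u$ in all cases.

\step{1}{Reduction to one constant.} Let
\[
M=\sup\Big\{\frac{\rho(e(\mu t)-e(t))}{(\mu-1)\Lambda(t)}:\ t>0,\ 1<\mu\le2\Big\}.
\]
It is finite, by \eqref{a1} and the bounds $\rho(u(t))\le\rho(u_0)$ and $t^{-\beta}\rho(\Sigma)\le B(t)+\rho(u_0)$. For $t/2\le\tau\le t$ we have $\rho(e(t)-e(\tau))\le4M\frac{t-\tau}t\Lambda(t)$. So \eqref{A4} with $d=t/2$ gives
\begin{equation}\label{DM}
\rho(\Dr u(t))\le C(1+M)\,t^{-\alpha}\Lambda(t).
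\end{equation}
It remains to bound $M$ in terms of $\alpha$ and $m$.

\step{2}{The dilated equation.} Fix $\mu\in(1,2]$ and let
\[
z(t)=\mu^\beta u(\mu t)-u(t)=\mu^\beta e(\mu t)-e(t).
\]
By homogeneity, $A(\mu^\beta u(\mu t))=\mu^\alpha Au(\mu t)=k(t)u_0-\mu^\alpha(\Dr u)(\mu t)$. The terms containing $u_0$ cancel when we subtract $Au(t)$, and
\[
F(t):=\Dr z(t)+A(\mu^\beta u(\mu t))-Au(t)=\mu^\alpha(\mu^\beta-1)(\Dr u)(\mu t).
\]
By \eqref{DM}, $\rho(F(t))\le C(\mu-1)(1+M)t^{-\alpha}\Lambda(t)$.

\step{3}{The maximum of $\rho(z)/\Lambda$.} As $t\to0$, $z(t)\to(\mu^\beta-1)u_0$. Moreover $\rho(u_0)\le\Lambda(0+)$, because $\rho(e(t))$ tends to $\rho(u_0)$ if $\rho(\Sigma)=0$ and to $\infty$ otherwise. So for each $T>0$, the supremum of $\rho(z)/\Lambda$ on $(0,T]$ is either at most $\mu^\beta-1$ or attained at some $t_0>0$.

In the second case, apply Lemma \ref{maxp} at $t_0$ with $d=\kappa t_0$, where $\kappa\le\kappa_0$ is to be chosen. By maximality and the monotonicity of $t\Lambda(t)$, we have $\rho(z(t_0-r))\le\rho(z(t_0))\frac{t_0}{t_0-r}$. By \eqref{A2}, the first integral in the lemma is at most $\frac12k(d)\rho(z(t_0))$. The second integral equals
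\[
\int_0^{t_0-d}e(\tau)\big[\mu^{\beta-1}\nu(t_0-\tau/\mu)-\nu(t_0-\tau)\big]\dd\tau+\mu^{\beta-1}\int_{t_0-d}^{\mu(t_0-d)}e(\tau)\nu(t_0-\tau/\mu)\dd\tau .
\]
All the arguments of $\nu$ are at least $d$, so the bracket is bounded by $C_\kappa(\mu-1)t_0^{-1-\alpha}$. The last interval has length at most $(\mu-1)t_0$, and $B\le2\Lambda(t_0)$ on it. So $\rho$ of this expression is at most $C_\kappa(\mu-1)t_0^{-\alpha}\Lambda(t_0)$.

Since $k(d)=\kappa^{-\alpha}k(t_0)$ and $T$ is arbitrary, in both cases we conclude that
\[
\rho(z(t))\le(\mu-1)\big(C_\kappa+C\kappa^\alpha M\big)\Lambda(t)\qquad\forall t>0,
\]
with $C$ independent of $\kappa$. Finally, $\rho(e(\mu t)-e(t))\le\rho(z(t))+(\mu^\beta-1)\Lambda(t)$. Hence $M\le C_\kappa+C\kappa^\alpha M$, and it suffices to choose $\kappa$ with $C\kappa^\alpha\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rates}]
We use the extended norm
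\[
[f]:=\|G|f|\|_V=\sup\Big\{\rho_g(f):\ g\text{ is a weight},\ \int_\Omega gV\dd x=1\Big\}.
\]
It dominates a multiple of $\|f\|_X$, and $[V^{1/m}]=K$. In particular $S\in X$. Applying Proposition \ref{refined} to each $\rho_g$, we see that its conclusion also holds with $[\,\cdot\,]$ in place of $\rho$.

\step{1}{Proof of i).} By \eqref{Gdecay}, we may take $e=u$ and $B(t)=\min\{1,C(t_*/t)^\beta\}$. Then $\Lambda(t)\le C\omega(t/t_*)$. By \eqref{err},
\begin{equation}\label{EL}
\|E(t)\|_V\le t^\alpha[\Dr u(t)]\le C\Lambda(t),
\end{equation}
which proves i). From now on constants may depend on $u_0$. The function $r\mapsto r^{1/m}$ is uniformly continuous on bounded sets, so i) gives $|t^\beta u(t)-S|\le o(1)V^{1/m}$. Therefore
\begin{equation}\label{conv}
[t^\beta u(t)-S]\to0\qquad\text{as }t\to\infty .
\end{equation}

\step{2}{Proof of ii).} For $T\ge1$ let $v_T(\tau)=u(T\tau)/\omega(T)$. Then $E(T)/\omega(T)=-G\Dr v_T(1)$, so we must show that $[\Dr v_T(1)+Q]\to0$. By \eqref{A4}, for $0\le\theta\le\frac12$,
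\[
\Dr v_T(1)=k(1-\theta)v_T(1)+\int_\theta^1\big(v_T(1)-v_T(\tau)\big)\nu(1-\tau)\dd\tau-\int_0^\theta v_T(\tau)\nu(1-\tau)\dd\tau .
\]
By Proposition \ref{refined}, $[v_T(1)-v_T(\tau)]\le C(1-\tau)$ for $\frac12\le\tau\le1$. Also $\int_0^1[v_T]\dd\tau\le C$.

\emph{Case $m>\alpha$.} Take $\theta=0$. We have $[v_T(\tau)]\le C\tau^{-\beta}$ with $\beta<1$, and $[v_T(\tau)-\tau^{-\beta}S]\to0$ by \eqref{conv}. By dominated convergence and \eqref{A3}, $\Dr v_T(1)\to\frac{\Gamma(1-\beta)}{\Gamma(1-\alpha-\beta)}S=-Q$.

\emph{Case $m\le\alpha$.} Take $\theta>0$. Now $[v_T]\to0$ uniformly on $[\theta,1]$, so the first two terms tend to zero by dominated convergence. The last integral differs from $\nu(1)\int_0^\theta v_T$ by at most $C\theta$, and
\[
\int_0^\theta v_T(\tau)\dd\tau=\frac1{T\omega(T)}\int_0^{\theta T}u(\tau)\dd\tau .
\]
If $m<\alpha$, this tends to $\int_0^\infty u$, since $[u]\le B\in L^1(0,\infty)$. If $m=\alpha$, it tends to $S$, by \eqref{conv}. As $\nu(1)=\alpha/\Gamma(1-\alpha)$, the claim follows on letting $\theta\to0$.

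Let $u_0\ge0$. The sign of $GQ$ is clear for $m\le\alpha$, because $\G>0$. For $m>\alpha$ we have $1-\alpha-\beta>-1$. So $\Gamma(1-\alpha-\beta)$ is negative if $m<m_\alpha$ and positive if $m>m_\alpha$.

\step{3}{Proof of iii).} Now $\beta=1-\alpha$, and we take $e=u-t^{-\beta}S$. By the first half of the proof of Theorem \ref{T:GHP} iii), $e\le0$ and $-1\le E/S^m\le0$. Since $t^\beta u/S=(1+E/S^m)^{1/m}$, it follows that
\[
[e(t)]\le Ct^{-\beta}\|E(t)\|_V .
\]
Suppose that $\|E(t)\|_V\le C(1+t)^{-\theta}$ for some $\theta\ge0$, $\theta\ne\alpha$. This is true for $\theta=0$, by \eqref{P2}. Proposition \ref{refined} then applies with $B=Ct^{-\beta}(1+t)^{-\theta}$, and \eqref{EL} improves the exponent $\theta$ to $\min\{\theta+\beta,1\}$. We iterate, lowering the exponent by $\beta/2$ (or to $0$) if it equals $\alpha$. If $\alpha<\beta$ the first step already passes $\alpha$, so in all cases we reach $\theta=1$ in finitely many steps.

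Thus $[e(t)]\le Ct^{-\beta}(1+t)^{-1}$, which is integrable on $(0,\infty)$ and is $o(1/t)$ at infinity. The argument for the case $m<\alpha$ now applies to $v_T(\tau)=Te(T\tau)$, and gives $\|tE(t)-GQ_*\|_V\to0$. Finally, $e\le0$, and $e\not\equiv0$ because $e$ is unbounded in $X$ near $t=0$. So $GQ_*<0$.
\end{proof}

\section{Open questions}

\begin{enumerate}[label=\roman*),wide,labelindent=0pt]
\item \textbf{Optimal regularity.} The exponents in Theorem \ref{T:Holder} hold for all nonlinearities at once, and we do not claim that they are optimal for a given power. Our method also does not cover operators whose coefficients depend on time.
\item \textbf{The resolvent bound for general nonlinearities.} The proof of Theorem \ref{T:res} uses \eqref{BC}, and its constants degenerate as $m\to1$. We do not know whether an upper bound of the same kind holds for every $\varphi$, with constants depending only on $\alpha$.
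\item \textbf{Sign-changing solutions at $m=m_\alpha$.} Theorem \ref{T:rates} ii) shows that the error is $o(t^{\alpha-1})$. The exact rate may depend on the nodal set of $Gu_0$, and we have determined it only for nonnegative data.
\end{enumerate}

\appendix
\section{Appendix. Fractional derivatives}

Direct integration gives, for $d>0$,
\begin{equation}\label{A1}
\int_d^\infty\nu=k(d),\qquad\int_0^dr\nu(r)\dd r=\frac{\alpha\,d\,k(d)}{1-\alpha},\qquad\int_0^\infty\min\{r,d\}\nu(r)\dd r=\frac{d\,k(d)}{1-\alpha}.
\end{equation}
If $d=\kappa t$ with $0<\kappa\le\kappa_0=\frac{1-\alpha}2$, it follows that
\begin{equation}\label{A2}
\int_0^d\frac r{t-r}\,\nu(r)\dd r\le\frac\alpha{1-\alpha}\,\frac\kappa{1-\kappa}\,k(d)\le\frac\alpha{1+\alpha}\,k(d).
\end{equation}
We use the classical formula, see \cite{SKM},
\begin{equation}\label{A3}
\Dr t^a=\frac{\Gamma(1+a)}{\Gamma(1+a-\alpha)}\,t^{a-\alpha},\qquad a>-1 .
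\end{equation}
Splitting the integral that defines $\Dr z$ gives, for $0<d\le t$,
\begin{equation}\label{A4}
\Dr z(t)=\int_0^d\big(z(t)-z(t-r)\big)\nu(r)\dd r+k(d)z(t)-\int_0^{t-d}z(\tau)\nu(t-\tau)\dd\tau .
\end{equation}
The last lemma shows that, for our solutions, \eqref{Marchaud} is the Caputo derivative.

\begin{lemma}\label{FTC}
Let $u$ be as in Theorem \ref{abstract}, and let $\Dc u$ be given by \eqref{Marchaud}. Then
\[
1*\Dc u=k*(u-u_0)\qquad\text{and}\qquad\ell*\Dc u=u-u_0 .
\]
\end{lemma}

\begin{proof}
Let $k_\ve(r)=k(r\vee\ve)$. Differentiating the convolution gives $\frac{\rm d}{{\rm d}t}\,k_\ve*(u-u_0)=D^\alpha_\ve u$. Hence $1*D^\alpha_\ve u=k_\ve*(u-u_0)$. By \eqref{a1}, $\|D^\alpha_\ve u(t)\|\le C_Tt^{-\alpha}$ on $(0,T]$, uniformly in $\ve$. Letting $\ve\to0$ gives the first identity. Convolve it with $\ell$, use $\ell*k=1$, and differentiate. This gives the second identity for a.e.\ $t$. Both sides are continuous for $t>0$, by \eqref{a2} and \eqref{a3}, so it holds for every $t>0$.
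\end{proof}

\end{document}
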